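\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ALEX}{\mathrm{ALEX}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\title[Braids and the Alexander polynomial in ECH]
{Braids and the Alexander polynomial in embedded contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a link in a homology three-sphere and a suitable contact form, Spano
identified the graded Euler characteristic of embedded contact knot homology,
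computed as the signed count of its generators, with the Alexander quotient of
the link complement. In $S^3$ this gives the multivariable Alexander polynomial.

We give a shorter proof. The link is put in braid position, the contact form is
written down explicitly, and both sides of the identity are read off from one
matrix.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The knot Floer homology of Ozsv\'ath and Szab\'o \cite{OS1} and Rasmussen
\cite{Ra}, together with its extension to links \cite{OS2}, categorifies the
Alexander polynomial $\Delta_L$. A counterpart $\widehat{ECK}$ of its hat version
in embedded contact homology was introduced by Colin, Ghiggini, Honda and
Hutchings \cite{CGHH}. In \cite{Sp} Spano added a full version $ECK$, extended
both versions to links, and obtained the two theorems below. The symbol $\doteq$
stands for equality up to a factor $\pm t_1^{a_1}\cdots t_n^{a_n}$, and $\ALEX$
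is the Alexander quotient, that is, the abelian Reidemeister torsion.

\begin{Thm}[Spano]\label{main}
Every $n$-component link $L$ in a homology three-sphere $Y$ admits an adapted
contact form $\alpha$ with
\begin{align*}
\chi(ECK(L,Y,\alpha))&\doteq \ALEX(Y\setminus L),\\
\chi(\widehat{ECK}(L,Y,\alpha))&\doteq \ALEX(Y\setminus L)\cdot\prod_{i=1}^n(1-t_i).
\end{align*}
\end{Thm}

\begin{Thm}[Spano]\label{sphere}
When $Y=S^3$, this form satisfies
\begin{align*}
\chi(ECK(L,S^3,\alpha))&\doteq
\begin{cases}\Delta_L(t_1,\dots,t_n)& n>1,\\ \Delta_L(t)/(1-t)& n=1,\end{cases}\\
\chi(\widehat{ECK}(L,S^3,\alpha))&\doteq
\begin{cases}\Delta_L(t_1,\dots,t_n)\prod_{i=1}^n(1-t_i)& n>1,\\
\Delta_L(t)& n=1.\end{cases}
\end{align*}
\end{Thm}

The proof in \cite{Sp} has four steps. A contact cell decomposition and a series
of Giroux stabilizations make $L$ part of the binding of an open book. The Reeb
field is then deformed, region by region, into a non-contact vector field
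transverse to the boundary. Fried's theorem on circular flows \cite{Fri} is
applied to that field. Finally the additional binding components are removed
with the Torres formula.

Here $L$ is never put in a binding. We \emph{braid} it around the binding $B$ of
any open book with connected binding; in $S^3$ this is Alexander's theorem of
1923. The Thurston--Winkelnkemper form becomes adapted to $L$ when it is
multiplied by a function of the distance from $L$, and its Reeb flow has a global
cross-section away from $L\cup B$. The return map acts on the edges of a spine of
the section by a matrix $A$, and both sides of the first formula of
Theorem~\ref{main} turn out to be
\[
\frac{\det(1-A)}{(1-t_1)(1-[B])}.
\]
For the left side this is the Lefschetz fixed point theorem, and for the right
side it is read from a cell decomposition. Giroux's theory, the auxiliary vector
field, Fried's theorem and the Torres formula are not used.

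The Euler characteristic is the one computed in \cite{Sp}: the signed count of
the generators, summed in the order used there (Definition~\ref{chi}). For
fibered links our complex is finite-dimensional in each Alexander degree, so the
count is also the alternating sum of the dimensions of the homology groups. For
general links such finiteness cannot be achieved (Observation~\ref{infinite}),
and neither the argument of \cite{Sp} nor ours compares the count with those
dimensions. For the hat version of a knot the dimensions are given by the
isomorphism with knot Floer homology of Colin, Ghiggini and Honda
\cite[Corollary~1.7]{CGH2}. That much deeper result rests on the equivalence of
Heegaard Floer and embedded contact homologies, and plays no role here.

Several ideas are borrowed. Removing auxiliary orbits so as to reach a Lefschetz
zeta function is Spano's strategy, and the product formula \eqref{product} is in
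\cite{Hu,Sp}. The relation between zeta functions and torsion, of which
Subsection~\ref{det} proves the case that we need, is due to Milnor \cite{Mi2}
and Fried \cite{Fri}; see also Franks \cite{Fra}. Lemma~\ref{trace} is a form of
the Reidemeister trace formula. Determinant formulas for a closed braid and its
axis go back to Burau and Morton (see \cite{Mo}), and tilting a fibration by a
closed form is a familiar device (compare \cite{Ti}).

\section{Review of embedded contact knot homology}

\begin{Notation}
Throughout, $Y$ is an oriented integral homology three-sphere and
$L=K_1\sqcup\dots\sqcup K_n$ is an oriented link in $Y$. First homology groups are
written multiplicatively. Thus $H=H_1(Y\setminus L)$ is free abelian on the
classes $t_1,\dots,t_n$ of the positive meridians, and a loop $\delta$ has class
$\prod_i t_i^{\lk(\delta,K_i)}$. All angles take values in $\R/\Z$.
\end{Notation}

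\subsection{Reeb orbits}

Let $\alpha$ be a positive contact form, with Reeb field $R$. A closed orbit
$\delta$, possibly multiply covered, is \emph{non-degenerate} if its linearized
return map $\mathfrak L_\delta$ has $\det(1-\mathfrak L_\delta)\neq0$. The sign of
this determinant is the \emph{Lefschetz sign} $\epsilon(\delta)$. Suppose that
$\delta$ is simple and that all its covers $\delta^j$ are non-degenerate. It is
\emph{elliptic}, \emph{positive hyperbolic} or \emph{negative hyperbolic} according
as the eigenvalues of $\mathfrak L_\delta$ are non-real, positive or negative. In
these three cases $\epsilon(\delta^j)$ equals $1$, $-1$ and $(-1)^{j+1}$
respectively. Therefore
\begin{equation}\label{local}
\zeta_\delta(T):=\exp\sum_{j\geq1}\epsilon(\delta^j)\frac{T^j}{j}=
\begin{cases}
1+T+T^2+\cdots&\text{$\delta$ elliptic,}\\
1+\epsilon(\delta)T&\text{$\delta$ hyperbolic.}
\end{cases}
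\end{equation}

Consider a torus foliated by closed orbits, and at each of its points a positive
basis $(v_1,v_2)$ of $\ker\alpha$ with $v_2$ tangent to the torus. The torus is
\emph{Morse--Bott} if the linearized return map is $v_1\mapsto v_1+av_2$,
$v_2\mapsto v_2$ with $a\neq0$. It is \emph{positive} or \emph{negative} according
to the sign of $a$.

\subsection{$ECK$ for links}\label{eck}

We follow \cite[Subsections 1.3 and 2.2]{Sp}, which builds on
\cite[Section~7]{CGH1}. The form $\alpha$ is \emph{adapted} to $L$ if the $K_i$
have disjoint closed tubular neighborhoods $\mathcal N(K_i)$, containing smaller
ones $V(K_i)$, such that:
\begin{enumerate}
\item $K_i$ is a Reeb orbit, and the rest of a neighborhood of $\mathcal N(K_i)$ is
foliated by concentric invariant tori with linear flow, among them
$\partial V(K_i)$ and $\partial\mathcal N(K_i)$;
\item in $\Int V(K_i)$ the field $R$ is positively transverse to the meridian disks;
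\item $\partial V(K_i)$ is a positive and $\partial\mathcal N(K_i)$ a negative
Morse--Bott torus, and the orbits on both are positive meridians.
\end{enumerate}
Put $N=Y\setminus\bigcup_i\Int\mathcal N(K_i)$. Before the complex is formed, the
closed orbits in $\Int N$ are made non-degenerate by a small perturbation in
$\Int N$ that vanishes to infinite order along $\partial N$. This may break the
invariant tori in $\Int N$; the perturbed form is still called adapted.

From each Morse--Bott torus two orbits are retained: $e_i,h_i$ on
$\partial\mathcal N(K_i)$ and $e_i^+,h_i^+$ on $\partial V(K_i)$. The orbits
$e_i,e_i^+$ count as elliptic and $h_i,h_i^+$ as positive hyperbolic. Let
$\mathcal P$ consist of these $4n$ orbits and of the simple orbits in $\Int N$. An
\emph{orbit set} is a finite, possibly empty, formal product
$\gamma=\prod_{\delta\in\mathcal P}\delta^{m_\delta}$ with $m_\delta\geq0$, and with
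$m_\delta\leq1$ for hyperbolic $\delta$. Its sign is
$\epsilon(\gamma)=\prod\epsilon(\delta)^{m_\delta}$, and its \emph{Alexander degree}
is its class in $H$.

The group $ECK(L,Y,\alpha)$ is the homology of a complex over $\Z/2$ with the orbit
sets as a basis. For $\widehat{ECK}(L,Y,\alpha)$ one uses only the orbit sets that
contain no $e_i^+$. The differential preserves the Alexander degree and reverses
the sign. We will not need its definition.

\subsection{The Alexander quotient}

For a finite based complex $C$ over the field $Q=\Q(t_1,\dots,t_n)$, let
$\tau(C)\in Q$ be its torsion, with $\tau(C)=0$ if $C$ is not acyclic. A finite
cell complex $X$ with a homomorphism $H_1(X)\to H$ has a cellular chain complex
with twisted coefficients in $Q$, whose torsion $\tau(X)$ is defined up to
$\doteq$. The Alexander quotient is $\ALEX(Y\setminus L)=\tau(N)$. We use three
basic properties \cite[Sections 1, 4 and 11]{Tu2}.
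\begin{enumerate}
\item[(T1)] A complex $Q^r\xrightarrow{D}Q^r$ in degrees $i+1$ and $i$ has torsion
$\det D$ if $i$ is odd. If $i$ is even and $\det D\neq0$, its torsion is
$(\det D)^{-1}$.
\item[(T2)] If $C'\subset C$ is a subcomplex spanned by part of the basis, and one
of $C'$, $C/C'$ is acyclic, then $\tau(C)=\pm\tau(C')\,\tau(C/C')$.
\item[(T3)] Up to $\doteq$, the torsion $\tau(X)$ is invariant under homotopy
equivalences compatible with the maps to the free abelian group $H$.
\end{enumerate}
For links in $S^3$ there is the classical relation \cite{Mi1,Tu1}
\begin{equation}\label{milnor}
\ALEX(S^3\setminus L)\doteq
\begin{cases}\Delta_L(t_1,\dots,t_n)& n>1,\\ \Delta_L(t)/(1-t)& n=1.\end{cases}
\end{equation}

\section{Euler characteristics}

In this section $\alpha$ is adapted to $L$ and non-degenerate in $\Int N$. We show
that the formulas of Theorem~\ref{main} hold whenever $\alpha$ has an axis in the
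following sense. Such forms are constructed in Section~\ref{forms}.

\subsection{Counting orbit sets}

\begin{Def}
An \emph{axis} for $\alpha$ is a link $B=B_1\sqcup\dots\sqcup B_m$ of elliptic
orbits, $m\geq0$, with a closed tubular neighborhood $U\subset\Int N$ such that:
\begin{enumerate}
\item[(A1)] $R$ is tangent to $\partial U$, and the $B_j$ are the only simple closed
orbits in $U$;
\item[(A2)] $\sum_i\lk(B_j,K_i)>0$ for every $j$;
\item[(A3)] on $M=N\setminus\Int U$ there is a smooth map $\Theta\colon M\to\R/\Z$
with $d\Theta(R)>0$ that has degree one on the positive meridians of $L$.
\end{enumerate}
\end{Def}

Fix an axis. The group $G=H_1(M)$ is free abelian on $t_1,\dots,t_n$ and on the
meridians $u_1,\dots,u_m$ of $B$. The map $G\to H$ induced by inclusion sets every
$u_j$ equal to $1$. Define the \emph{weight} $w(\delta)\in G$ of
$\delta\in\mathcal P$ by
\[
w(\delta)=
\begin{cases}
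[\delta]&\text{if }\delta\subset\Int M,\\
t_i&\text{if }\delta\in\{e_i,h_i,e_i^+,h_i^+\},\\
b_j:=\prod_i t_i^{\lk(B_j,K_i)}&\text{if }\delta=B_j,
\end{cases}
\]
and extend $w$ multiplicatively to orbit sets. Then $w(\gamma)|_{u=1}$ is the
Alexander degree of $\gamma$.

\begin{Def}\label{chi}
With the sum running over all orbit sets, put
\[
Z=\sum_\gamma\epsilon(\gamma)\,w(\gamma),\qquad
\chi(ECK(L,Y,\alpha))=Z|_{u=1}.
\]
Define $\chi(\widehat{ECK}(L,Y,\alpha))$ in the same way from the orbit sets that
contain no $e_i^+$.
\end{Def}

This is the signed count of the generators in each Alexander degree, and the
variables $u_j$ only prescribe the order of summation. It is the rule used in
\cite[Subsection 3.4.2]{Sp}, where the $B_j$ are the additional binding components
and $u_j$ is called $t_{n+j}$. In an Alexander degree with finitely many
generators the order is irrelevant, and we get the usual Euler characteristic of
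the complex and of its homology.

\begin{Thm}\label{count}
Suppose that $\alpha$ has an axis. Then each weight is carried by finitely many
orbit sets, and only finitely many monomials in $u_1,\dots,u_m$ occur in $Z$, so
that Definition~\ref{chi} makes sense. Moreover both formulas of
Theorem~\ref{main} hold for $\alpha$.
\end{Thm}

Here fractions are expanded by increasing total degree in $t_1,\dots,t_n$. In
particular, up to $\doteq$, the count does not depend on the axis.

\begin{Obs}\label{infinite}
Some order of summation has to be chosen. Suppose that $L$ is a knot and that each
Alexander degree contains finitely many orbit sets. An orbit set of degree
$t^{-k}$, $k\geq0$, multiplied by $e_1^k$, has degree $t^0$. Hence only finitely
many simple orbits have degree $t^d$ with $d\leq0$, and all of them are hyperbolic.
The count is then a finite product of factors $1\pm t^d$ with $d\leq0$, times a
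power series with constant term $1$. So it is zero, or its lowest coefficient is
$\pm2^a$. For the knot $7_2$, with $\Delta\doteq3-5t+3t^2$, no such form can satisfy
Theorem~\ref{sphere}.
\end{Obs}

\subsection{A determinant formula}\label{det}

Write $\deg=\Theta_*\colon G\to\Z$, so that $\deg t_i=1$. Since $R$ is tangent to
$\partial M$, condition (A3) makes $S=\Theta^{-1}(0)$ a compact global
cross-section, and $M$ is the mapping torus of the return map
$\phi\colon S\to S$. Each orbit on $\partial N$ meets $S$ once, so $\phi$ fixes
$S\cap\partial N$ pointwise. Choose $p\in S\cap\partial\mathcal N(K_1)$. As $M$ is
connected and $\phi$ has a fixed point, $S$ is connected. Hence $(S,p)$ is homotopy
equivalent to a bouquet $(W,p)$ of $r\geq0$ circles, and $\phi$ corresponds to a
cellular map $\phi_W\colon W\to W$.

Let $\widetilde M\to M$ be the universal abelian cover, and let $\widetilde S$ and
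$\widetilde W$ be the induced $G$-covers of $S$ and $W$. The return map
$\widetilde\phi\colon\widetilde S\to\widetilde S$ of the lifted flow commutes with
$G$. The corresponding lift of $\phi_W$ acts
\[
\text{on }C_0(\widetilde W)=\Z[G]\text{ by }t_1,\qquad
\text{on }C_1(\widetilde W)=\Z[G]^r\text{ by a matrix }A,
\]
the first because the orbit through $p$ has class $t_1$. We take the basis cells
in the zero level of a lift $\widetilde M\to\R$ of $\Theta$. Since $\widetilde\phi$
raises the level by one, the entries of $A$ are combinations of elements of $G$ of
degree one.

A fixed point $q$ of $\phi^k$ determines a closed orbit $\delta_q$ of degree $k$,
possibly multiply covered. Every lift $\tilde q$ of $q$ satisfies
$\widetilde\phi^k(\tilde q)=[\delta_q]\,\tilde q$.

\begin{Lemma}\label{trace}
For each $k\geq1$ the set $F_k$ of fixed points of $\phi^k$ in $\Int S$ is finite,
and
\[
\sum_{q\in F_k}\epsilon(\delta_q)[\delta_q]=t_1^k-\tr A^k\quad\text{in }\Z[G].
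\]
\end{Lemma}

\begin{proof}
By (A1), $\phi^k$ has no fixed point on $\partial U$. Near a circle of
$S\cap\partial N$ take collar coordinates $(y,z)$, with $y\geq0$ and $z\in\R/\Z$.
The second component of $\phi^k$ has the form $z+y\,a(y,z)$. By the Morse--Bott
condition $D\phi^k$ is a non-trivial shear along $y=0$, so $a(0,z)$ never vanishes.
On a thin collar, therefore, $a$ has constant sign and $|ya|<1/2$, and the only
fixed points there are those with $y=0$. Thus $F_k$ is compact. Its points are
non-degenerate, so it is finite.

Add to that second component a small function of $y$, supported in the collar,
non-zero at $y=0$ and of the same sign as $a$. Doing so at each circle of
$S\cap\partial N$, we homotope $\phi^k$ to a map $\psi$ whose fixed point set is
exactly $F_k$. Near $F_k$ nothing has changed, so $q$ has index
$\epsilon(\delta_q)$.

Let $G'$ be a finite quotient of $G$ and $S'\to S$ the corresponding cover. Lift
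the homotopy to $S'$, starting from the map induced by $\widetilde\phi^k$, to
obtain a lift $\psi'$ of $\psi$. For $g\in G'$, the fixed points of $g^{-1}\psi'$
are the $|G'|$ lifts of each $q\in F_k$ with $[\delta_q]=g$ in $G'$. The Lefschetz
number of $g^{-1}\psi'$, computed on the cellular chains of the cover of $W$, is
$|G'|$ times the coefficient of $g$ in the image of $t_1^k-\tr A^k$. By the
Lefschetz--Hopf theorem the formula holds in $\Z[G']$. Any finite subset of $G$
injects into some finite quotient, so it holds in $\Z[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
\emph{The count.} By (A2) and (A3) every $w(\delta)$ has positive degree. By
Lemma~\ref{trace} there are finitely many simple orbits, hence finitely many orbit
sets, whose weight has a given degree. We may therefore compute with series
$\sum_{k\geq0}c_k$, where $c_k\in\Q[G]$ is homogeneous of degree $k$. The
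multiplicities in an orbit set are chosen independently, so \eqref{local} gives
\begin{equation}\label{product}
Z=\prod_{\delta\in\mathcal P}\zeta_\delta(w(\delta)).
\end{equation}
Each pair $e_i,h_i$ and each pair $e_i^+,h_i^+$ contributes
$(1-t_i)^{-1}(1-t_i)=1$, and $B_j$ contributes $(1-b_j)^{-1}$. If
$\delta\subset\Int M$ is simple of degree $d$, then its cover $\delta^j$ accounts
for $d$ points of $F_{dj}$. So the orbits in $\Int M$ contribute
\[
\exp\sum_{k\geq1}\frac1k\sum_{q\in F_k}\epsilon(\delta_q)[\delta_q]
=\exp\sum_{k\geq1}\frac{t_1^k-\tr A^k}{k}=\frac{\det(1-A)}{1-t_1}.
\]
Altogether,
\begin{equation}\label{Z}
Z=\frac{\det(1-A)}{(1-t_1)\prod_j(1-b_j)}.
\end{equation}
The $u_j$ occur only in the numerator, which is a Laurent polynomial. This proves
the finiteness assertions.

\emph{The torsion.} Use coefficients in $Q$ by means of $G\to H$, and put
$\bar A=A|_{u=1}$. The manifold $M$ is homotopy equivalent to the mapping torus of
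$\phi_W$, which has two cells $c$ and $c\times(0,1)$ for each cell $c$ of $W$. The
two cells coming from $p$ span a subcomplex. Up to signs, this subcomplex and the
quotient by it are
\[
Q\xrightarrow{\,1-t_1\,}Q\ \text{ in degrees }1,0,\qquad
Q^r\xrightarrow{\,1-\bar A\,}Q^r\ \text{ in degrees }2,1.
\]
To pass from $M$ to $N$ we attach, for each $j$, a meridian disk of $B_j$ and a
three-cell. In the cover the three-cell is bounded, modulo $M$, by two lifts of
the disk that differ by $b_j$. So the complex of $(N,M)$ is the sum of the
complexes
\[
Q\xrightarrow{\,1-b_j\,}Q\ \text{ in degrees }3,2,
\]
which are acyclic because $b_j\neq1$ by (A2). Now (T1)--(T3) and \eqref{Z} give
\[
\ALEX(Y\setminus L)\doteq\frac{\det(1-\bar A)}{(1-t_1)\prod_j(1-b_j)}=Z|_{u=1},
\]
whether or not the determinant vanishes. This is the first formula of
Theorem~\ref{main}. Omitting the orbits $e_i^+$ from \eqref{product} multiplies $Z$
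by $\prod_i(1-t_i)$, which gives the second.
\end{proof}

\section{Contact forms with an axis}\label{forms}

\subsection{Preliminaries}\label{prelim}

On a tubular neighborhood $\R/\Z\times D^2$ of a knot we use coordinates
$(z,x,\vartheta)$, where $(\sqrt x,\vartheta)$ are polar coordinates on the disk.
Let $f,g$ be smooth functions with $f(0)>0$, $g(0)=0$ and $g(x)>0$ for $x>0$. The
form
\begin{equation}\label{model}
f(x)\,dz+g(x)\,d\vartheta
\end{equation}
is a positive contact form when $fg'-gf'>0$. Its Reeb field is then a positive
multiple of $g'\partial_z-f'\partial_\vartheta$.

\begin{Lemma}\label{dip}
Suppose that \eqref{model} is a positive contact form and that the first two
critical points of $g$ are a non-degenerate maximum $x_+$ and a non-degenerate
minimum $x_->x_+$. Then conditions (1)--(3) of Subsection~\ref{eck} hold with
$V=\{x\leq x_+\}$ and $\mathcal N=\{x\leq x_-\}$.
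\end{Lemma}

\begin{proof}
Conditions (1) and (2) follow from the formula for the Reeb field. At $x_\pm$ the
contact condition gives $f'<0$, so the orbits there are positive meridians. The
nearby return map to $\{\vartheta=0\}$ is $(x,z)\mapsto(x,z-g'/f')$. In the positive
basis $v_1=\partial_x$, $v_2=-\partial_z+(f/g)\partial_\vartheta$ of the contact
plane, its linearization is the shear with $a=g''/f'$. This is positive at $x_+$
and negative at $x_-$.
\end{proof}

Next we recall the construction of Thurston and Winkelnkemper \cite{TW}, keeping
track of a braid. Take an open book of $Y$ with binding $B$, page $\Sigma$ and
fibration $s\colon Y\setminus B\to\R/\Z$. A \emph{closed braid} is a link in
$Y\setminus B$ positively transverse to the pages. Fix one, possibly empty, and let
$P\subset\Int\Sigma$ be its intersection with a page. The exterior of $B$ is
\[
\Sigma\times[0,1]\,/\,(q,1)\sim(\Phi(q),0),
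\]
where $\Phi$ is the identity near $\partial\Sigma$ and permutes $P$, and the braid
is the image of $P\times[0,1]$. Choose positive coordinates $(x,\vartheta)$ as above
around each point of $P$. After an isotopy fixing $P$, we may assume that $\Phi$
respects these coordinates near $P$. Choose also positive collar coordinates
$(y,z)$, $y\leq1$, near each component of $\partial\Sigma=\{y=1\}$.

There is a one-form $\beta$ on $\Sigma$ with $d\beta>0$, equal to $x\,d\vartheta$
near $P$ and to $y\,dz$ near $\partial\Sigma$. Indeed, take any $\beta'$ with these
local expressions. By Stokes' theorem $\int_\Sigma d\beta'>0$, so some area form
$\omega$ has the same integral and agrees with $d\beta'$ near $P\cup\partial\Sigma$.
Then $\omega-d\beta'$ has a primitive with compact support in
$\Int\Sigma\setminus P$, which we add to $\beta'$.

Let $\beta_s$ be a smooth path of convex combinations of $\beta$ and $\Phi^*\beta$,
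equal to $\beta$ near $s=0$ and to $\Phi^*\beta$ near $s=1$. For a large constant $C$,
\[
\alpha_0=C\,ds+\beta_s
\]
is a positive contact form on the exterior of $B$. Near each component of $B$ we
put $\vartheta=s$ and $x=2-y$, and extend $\alpha_0$ over the solid torus
$\{x\leq1\}$ by
\begin{equation}\label{binding}
(2-x)\,dz+g_0(x)\,ds.
\end{equation}
Here $g_0$ is any function as in \eqref{model} with $g_0=C$ near $x=1$ and
$(2-x)g_0'+g_0>0$. The form $d\alpha_0$ is positive on the pages, so
$ds(R_{\alpha_0})>0$ on $Y\setminus B$.

Finally, once a form has all the required properties except non-degeneracy in
$\Int M$, we multiply it by $e^v$ for a generic $C^\infty$-small function $v$
vanishing outside $\Int M$. This makes the orbits in $\Int M$ non-degenerate: apply
the usual genericity argument (see \cite[Lemma~7.1]{CH}) to the orbits of bounded
period in a compact subset of $\Int M$, and then Baire's theorem. The Reeb field
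and its derivatives do not change outside $\Int M$, and $d\Theta(R)>0$ is an open
condition, so the axis is preserved. This last step is understood in both proofs
below.

\subsection{Fibered links}

The general case does not depend on this one. We treat it separately because here
no order of summation is needed.

\begin{Prop}
A fibered link $L$ has an adapted contact form with empty axis. For this form each
Alexander degree contains finitely many orbit sets.
\end{Prop}

\begin{proof}
Use the open book with binding $L$, and $P=\emptyset$. In \eqref{binding} let $g_0$
increase to a non-degenerate maximum, decrease to a non-degenerate minimum, and
then increase to $C$. The contact condition holds if the decrease is slow enough.
Lemma~\ref{dip} shows that $\alpha_0$ is adapted to $L$, and $\Theta=s$ satisfies
(A3). With empty axis the weight is the Alexander degree, so the last assertion is
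part of Theorem~\ref{count}.
\end{proof}

\subsection{The general case}

We need two classical topological facts. Every closed connected oriented
three-manifold has an open book with connected binding \cite{My}. Every oriented
link is isotopic to a closed braid with respect to any given open book
\cite{Sk,Su}. For $S^3$ one can take the open book with disk pages, and the second
fact is Alexander's theorem \cite{Al}.

\begin{Prop}\label{exists}
Every link $L\subset Y$ has an adapted contact form with a connected axis.
\end{Prop}

\begin{proof}
Choose an open book with connected binding $B$ for which $L$ is a closed braid, and
construct $\alpha_0$ as in Subsection~\ref{prelim}. Let $n_i>0$ be the number of
points in which $K_i$ meets a page.

\emph{Near $B$.} Take $g_0$ non-decreasing, with $g_0(x)=cx$ on $[0,\frac12]$ for an
irrational $c\in(0,C)$. On $U=\{x\leq\frac12\}$ the Reeb field is a multiple of
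$c\,\partial_z+\partial_s$. So $B$ is elliptic and (A1) holds. Condition (A2) holds
because $\lk(B,K_i)=n_i$.

\emph{Near $L$.} On a thin tube $\{x\leq\varepsilon\}$ around $K_i$ we have
$ds=n_i\,dz$ and $\alpha_0=Cn_i\,dz+x\,d\vartheta$. Choose a function $g$ on
$[0,\varepsilon]$, positive for $x>0$, with $g(0)=0$, $g'(0)>0$ and $g(x)=x$ near
$\varepsilon$, whose only critical points are a non-degenerate maximum $x_+$ and a
non-degenerate minimum $x_->x_+$. Put
\[
\alpha=\frac{g(x)}{x}\,\alpha_0\ \text{ on these tubes},\qquad
\alpha=\alpha_0\ \text{ elsewhere}.
\]
As a positive multiple of $\alpha_0$, this is a contact form. By Lemma~\ref{dip} it
is adapted to $L$. Since $g'>0$ for $x>x_-$, we have $ds(R)\geq0$ on
$M=N\setminus\Int U$, with equality only on $\partial N$.

\emph{The cross-section.} Let $\eta\colon N\to\R/\Z$ be a smooth map inducing the
homomorphism $H\to\Z$ that sends every $t_i$ to $1$. After a homotopy, $\eta$ is
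linear on each torus of $\partial N$, and then $d\eta(R)>0$ on $\partial N$. The
compact subset of $M$ where $d\eta(R)\leq0$ thus misses $\partial N$, so $ds(R)$ has
a positive lower bound on it. For a large integer $k$ the map $\Theta=ks+\eta$
therefore has $d\Theta(R)>0$ on all of $M$. It has degree one on the meridians of
$L$, because $s$ is constant on them. This is (A3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sphere}]
Theorem~\ref{main} is Theorem~\ref{count} applied to the form of
Proposition~\ref{exists}. Substituting \eqref{milnor} gives Theorem~\ref{sphere}.
\end{proof}

\begin{Obs}
The contact structure $\ker\alpha=\ker\alpha_0$ is supported by the chosen open
book. By Giroux's results \cite{Gi}, its isotopy class can therefore be prescribed
arbitrarily, as in \cite{Sp}.
\end{Obs}

\end{document}
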